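# Balanced designs of prescribed and of maximum dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukes and Ling proved that pairwise balanced designs of dimension at least $d$ exist for all large admissible orders $v$. We extend this to $t$-wise balanced designs for every $t$, including Steiner systems, and we prescribe the dimension exactly throughout a range of logarithmic length. For $t=2$ we also prove a matching upper bound. If the least block size $k$ is a large prime power, the maximum dimension is $\log_k v+O(1)$, apart from a sparse set of orders that occurs only when $k-1$ is also a prime power.

## 1. Introduction

Let $t\ge2$, let $K$ be a set of integers greater than $t$, and put $k=\min K$. An $S(t,K,v)$ is a $v$-set $X$ with a family of *blocks*, of sizes in $K$, such that every $t$-subset lies in exactly one block. For $t=2$ this is a PBD$(v,K)$. The order $v$ is *admissible* if
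$$g_i:=\gcd\Big\{\tbinom{l-i}{t-i}:l\in K\Big\}\quad\text{divides}\quad\tbinom{v-i}{t-i}\qquad(0\le i<t).$$

A *flat* is a set containing every block that meets it in at least $t$ points. Write $\langle Z\rangle$ for the smallest flat containing $Z$. The *dimension* is the largest $d$ such that any $d$ points generate a proper flat. Let $D_{t,K}(v)$ be the largest dimension of an $S(t,K,v)$. We exclude $t\in K$ because taking all $t$-sets as blocks makes every set a flat.

### Previous results

Teirlinck [9] nearly settled the existence of Steiner triple systems of dimension at least three. Dukes and Ling [2] proved that $D_{2,K}(v)\to\infty$ through admissible $v$. They noted that their method does not prescribe the dimension exactly for general $K$.

The best general result I know is due to Benson and Dukes [1]: for all large admissible $v$, some PBD$(v,K)$ has all its $d$-generated flats of size at most a constant $f(d,K)$. Their proof gives $f(d,K)=O(q^d)$ for a suitable prime power $q=q(K)$, and hence implicitly
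$$D_{2,K}(v)\ge\log_q v-O(1).$$
For $K=\{k\}$ it requires $q\equiv1\pmod{k(k-1)}$, so $q\ge k^2-k+1$. For $K=\{3,4,5\}$ they have a separate construction with $q=4$.

The standard upper bound is $D_{2,K}(v)\le\log_{k-1}v$; see [8] for triple systems. I know of no general existence result on dimension for $t\ge3$.

### New results

**Theorem 1.** *Let $K$ be finite, and let $q$ be a prime power such that either*

1. *$q\ge\max K+t-1$, or*
2. *$t=2$ and $q\ge k$.*

*There is a constant $C=C(t,K,q)$ with the following property. For every $n\ge t+1$ and every admissible $v\ge Cq^n$, there is an $S(t,K,v)$ of dimension exactly $n-1$. Moreover, it has a map $\pi:X\to\mathbb F_q^n$, with fibres of size at most $v/q^n+C$, such that the preimage of every linear subspace is a flat.*

An infinite $K$ can be replaced by a finite subset with the same minimum and the same $g_i$. Taking $n$ maximal, or $n=d+1$, gives the following.

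**Corollary 2.** *With $q$ as above, there is $C'$ such that the following hold for every large admissible $v$.*

- *Some $S(t,K,v)$ has all its $d$-generated flats of size at most $C'q^d$, simultaneously for all $d$.*
- *Every integer $d$ with $t\le d\le\log_qv-C'$ is the exact dimension of some $S(t,K,v)$.*

For PBDs with block size $k$, the base thus drops from at least $k^2-k+1$ to the least prime power $q\ge k$. For every $t$, Lemma 5 below gives $D_{t,\{k\}}(v)\le\log_{k-t+1}v+t-2$. So the logarithmic order is optimal for all Steiner systems, and for fixed $t$ the ratio of the upper and lower leading constants tends to $1$ as $k\to\infty$.

For $t=2$ we also improve the upper bound.

**Theorem 3.** *There is an absolute constant $k_0$ such that the following holds for $k\ge k_0$. Every PBD on $v$ points whose blocks all have size at least $k$ has dimension at most $\log_kv+20$, unless $k-1$ is a prime power and $v$ lies in a set $E_k$ with $|E_k\cap[1,x]|=O_k(\sqrt x)$.*

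The projective spaces $PG(n,k-1)$ show that exceptions are necessary.

**Corollary 4.** *If $k=\min K\ge k_0$ is a prime power, then*
$$D_{2,K}(v)=\log_kv+O_K(1)$$
*for all large admissible $v\notin E_k$. If $k-1$ is not a prime power, this holds for all large admissible $v$.*

The exact leading constant is not determined here in the remaining cases. For Steiner triple systems, for example, our bounds are $\log_3v-O(1)\le D_{2,\{3\}}(v)\le\log_2v$.

The idea of weighting a finite geometry comes from [1, 2]. Our ingredient designs are obtained from Keevash's decomposition theorem, using Reed–Solomon codes for the fractional condition and a cone argument, in the tradition of [3, 11], for the integral condition.

## 2. Tools

**Lemma 5.** *If $Y\subsetneq Y'$ are flats and $|Y|\ge t-1$, then*
$$|Y'|-t+2\ge(k-t+1)(|Y|-t+2)+1.$$
*Consequently $X$ is generated by at most $t-1+\log_{k-t+1}v$ points.*

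*Proof.* This is the usual subdesign bound. Fix a $(t-2)$-set $T\subset Y$ and a point $x\in Y'\setminus Y$. For $y\in Y\setminus T$, the block through $T\cup\{x,y\}$ lies in $Y'$ and meets $Y$ exactly in $T\cup\{y\}$. These blocks are therefore distinct, and they are disjoint outside $T\cup\{x\}$. This proves the inequality. For the last statement, start with $t-1$ points and add generators one at a time. ∎

We regard $r$-graphs as integer-valued functions on $r$-sets. The *clique* on a set $B$ is the indicator function of its $r$-subsets. Put $\deg_J(S)=\sum_{e\supseteq S}J(e)$. For a finite set $L$ of integers at least $r$, call $J$ *$L$-divisible* if
$$\gamma_i:=\gcd\Big\{\tbinom{l-i}{r-i}:l\in L\Big\}$$
divides the degree of every $i$-set, for $0\le i\le r$. Cliques with sizes in $L$ are $L$-divisible.

**Lemma 6.** *On a ground set of size at least $\max L+r$, every $L$-divisible $J$ is an integer combination of cliques with sizes in $L$.*

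*Proof.* For $|L|=1$ this is the theorem of Graver–Jurkat [3] and Wilson [11]. In general we make all degrees of $i$-sets vanish, for $i=0,\dots,r$ in turn.

Suppose that all sets of size less than $i$ have degree zero. For $|S|<i$ we have
$$\sum_{S'\supseteq S,\ |S'|=i}\deg_J(S')=\tbinom{r-|S|}{i-|S|}\deg_J(S).$$
So the $i$-graph $\varphi=\deg_J/\gamma_i$ has degree zero on all sets of size less than $i$. By the cited theorem, for each $l\in L$ there is an integer combination $\Phi_l$ of $l$-sets that covers each $i$-set $S$ with total weight $\varphi(S)$.

As an $r$-graph, $\Phi_l$ has degrees $\binom{l-i}{r-i}\varphi$ on $i$-sets. By the displayed identity it has degree zero on smaller sets. Write $\gamma_i=\sum_l b_l\binom{l-i}{r-i}$ with integers $b_l$, and subtract $\sum_l b_l\Phi_l$ from $J$. After the step $i=r$, nothing remains. ∎

Now let the vertices be coloured. The *type* of a set is the multiset of its colours. For a $t$-graph $G$ and a vertex set $S$, let $G(S)$ be the vector that counts the edges containing $S$ according to their types.

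We use the following case of Keevash's theorem [5, Theorem 7.8], restated as [6, Theorem 3.2]. It extends his existence theorem for designs [4]. The graphs $G$ below are typical in his sense, with all relevant densities close to $1$.

**Theorem K.** *Let $H$ be a vertex-coloured $t$-graph, and let $\mathcal T$ be the set of types of its edges. There are $\varepsilon>0$ and $N_0$ such that the following holds for $N\ge N_0$. Take a vertex set with the same colours, each colour class having size in $[N,2N]$. Obtain $G$ from the $t$-graph of all $t$-sets with type in $\mathcal T$ by deleting edges, at most $\varepsilon N$ through any $(t-1)$-set. Suppose that each $G(S)$ is an integer combination of the vectors $H(S')$ with $S'$ of the same type as $S$. Then $G$ decomposes into colour-preserving copies of $H$.*

We adapt this to cliques of several types. Fix a finite set $\mathcal C$ of types of size at least $t$, and let $\mathcal T$ be the set of their submultisets of size $t$. A *$\mathcal C$-clique* is a clique whose vertex set has type in $\mathcal C$. For $\kappa\in\mathcal C$ and $\tau\in\mathcal T$, put
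$$h_\kappa(\tau)=\prod_x\tbinom{\kappa_x}{\tau_x},\qquad u(\tau)=\prod_x\frac1{\tau_x!},$$
where $x$ runs over the colours and subscripts denote multiplicities. Colours not occurring in $\mathcal C$ are ignored.

**Lemma 7.** *Fix $\mathcal C$ and $b$, and let $N$ be large. Let all colour classes have size in $[N,N+b]$, and let $G$ consist of all $t$-sets with type in $\mathcal T$. Suppose that:*

- **(F)** *$u$ is a combination of the $h_\kappa$, $\kappa\in\mathcal C$, with all coefficients positive;*
- **(Z)** *each $G(S)$ is an integer combination of the vectors $B(S)$, where $B$ ranges over the $\mathcal C$-cliques.*

*Then $G$ decomposes into $\mathcal C$-cliques, with $\Omega(N^t)$ cliques of each type. The decomposition can include any prescribed family of edge-disjoint $\mathcal C$-cliques that uses each vertex at most $t+1$ times.*

*Proof.* The coefficients in (F) can be taken rational. Thus $h:=\sum c_\kappa h_\kappa=\lambda u$ for some positive integers $c_\kappa,\lambda$. Let $H$ be the vertex-disjoint union of $c_\kappa$ cliques of each type $\kappa$.

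Delete the prescribed cliques, of which there are $O(N)$. The vector of edge counts by type is now $N^tu+O(N^{t-1})$. By (Z), it lies in the lattice generated by the $h_\kappa$. It therefore equals $ah+\sum r_\kappa h_\kappa$, with $a=\lfloor N^t/\lambda\rfloor$ and integers $r_\kappa=O(N^{t-1})$. After decreasing $a$ by $O(N^{t-1})$, we may assume that all $r_\kappa\ge0$.

Greedily delete $r_\kappa$ further cliques of each type $\kappa$. In doing so, avoid deleted edges, and avoid $(t-1)$-sets that already lie in at least $\sqrt N$ deleted cliques. There are always $O(N^{t-1})$ deleted edges and $O(N^{t-3/2})$ such $(t-1)$-sets. They exclude only $O(N^{|\kappa|-1/2})$ of the $\Theta(N^{|\kappa|})$ candidates, so the process succeeds.

The remaining graph $G'$ has lost $O(\sqrt N)$ edges through each $(t-1)$-set, and $G'(\emptyset)=aH(\emptyset)$. It still satisfies (Z). For nonempty $S\subseteq B$, the vector $B(S)$ equals $H(S')$ for some $S'$ of the same type as $S$, because $H$ has a component of the type of $B$. Theorem K now decomposes $G'$ into $a=\Omega(N^t)$ copies of $H$. ∎

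**Remark 8.** To verify (F), it suffices to write $u$ as a positive combination of some of the $h_\kappa$ that together span $\mathbb R^{\mathcal T}$. Indeed, $u-\epsilon\sum_{\kappa\in\mathcal C}h_\kappa$ is then also such a combination for small $\epsilon>0$.

## 3. The construction

Put $k^+=\max K$. Fix a positive multiple $M$ of $t!\,g_0\cdots g_{t-1}$, so that admissibility depends only on the residue modulo $M$. In case 2 of Theorem 1, also require that $(k-1)\binom{q-2}{k-2}\binom{q-1}{k-2}$ divides $M$.

An *arc* in a $j$-dimensional space, $j\ge2$, is a set of vectors any $j$ of which form a basis. The vectors $(1,z,\dots,z^{j-1})$, $z\in\mathbb F_q$, together with $(0,\dots,0,1)$ form an arc. Hence, for $j\le q+1$, every basis extends to an arc of size $q+1$.

### 3.1 The fibres

Let $N$ be the multiple of $M$ with $Nq^n\le v<(N+M)q^n$. Taking $C$ large makes $N$ as large as we need. Write
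$$v-Nq^n=r+M(q-1)\sum_{i=1}^n\epsilon_iq^{i-1},\qquad 0\le r<M(q-1),\quad0\le\epsilon_i<q.$$

Take disjoint sets $A_x$, $x\in\mathbb F_q^n$, as follows. Let $|A_0|=N+r$. If the last nonzero coordinate of $x$ is the $i$th, let $|A_x|=N+M\epsilon_i$. Their union $X$ has $v$ points. Give the points of $A_x$ the colour $\pi=x$. All fibres have size in $[N,N+Mq]$, and
$$|A_0|\equiv v,\qquad |A_x|\equiv0\quad(x\ne0)\pmod M.\tag{1}$$

For a subspace $U$, put $X_U=\pi^{-1}(U)$. Let $G_U$ consist of the $t$-sets whose colours span $U$. The graphs $G_U$ with $\dim U\le t$ partition the $t$-subsets of $X$.

We will decompose each $G_U$ into cliques with sizes in $K$. Together these cliques form an $S(t,K,v)$ in which every $X_U$ is a flat. Indeed, a block with $t$ points in $X_U$ comes from some $G_{U'}$ with $U'\subseteq U$, so it lies in $X_{U'}$.

Fix $U$, of dimension $j\le t$. Except in §3.4, let $\mathcal C$ consist of the types of all cliques in $G_U$ with sizes in $K$. We check (F) and (Z). Up to renaming colours, $\mathcal C$ depends only on $j$, so the threshold for $N$ is independent of $n$.

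For $j=0$, condition (F) is trivial, and (Z) follows from (1) and Lemma 6. So let $j\ge1$.

### 3.2 Condition (F)

*Case 1.* Take an arc $a_1,\dots,a_{k+t}$ in $\mathbb F_q^t$ and a uniformly random linear surjection $\phi:\mathbb F_q^t\to U$. Any $t$ of the vectors $\phi(a_i)$ are uniformly distributed on the ordered $t$-tuples spanning $U$.

Let $\kappa$ be the multiset of the $\phi(a_i)$ for $k$ randomly chosen distinct indices $i$. Then $\kappa\in\mathcal C$. A type $\tau$ has $t!\,u(\tau)$ orderings, so $\mathbb E\,h_\kappa$ is a positive multiple of $u$.

Every spanning type $\tau$ occurs within some tuple $(\phi(a_i))_{i\le k+t}$. By Lemma 6, a positive multiple of a single edge in a $(k+t)$-set is an integer combination of $k$-cliques in that set. So the $h_\kappa$ that occur span $\mathbb R^{\mathcal T}$, and Remark 8 gives (F).

*Case 2, $j=1$.* Choose $k$ nonzero vectors of $U$ uniformly and independently. With probability $k/(q+1)<1$, replace a uniformly chosen one of them by $0$. Any two entries are then uniform on $U^2\setminus\{(0,0)\}$, so again $\mathbb E\,h_\kappa$ is a positive multiple of $u$. Every type of size $k$ in $\mathcal C$ occurs. These $h_\kappa$ span as before, since every edge of $G_U$ lies in a $(k+2)$-clique of $G_U$.

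### 3.3 Condition (Z)

In case 1, and in case 2 with $j=1$, we prove more: $G_U$ is an integer combination of $\mathcal C$-cliques.

Partition $G_U$ into graphs $G_\Sigma$ according to the set $\Sigma$ of nonzero colours of an edge. By inclusion–exclusion, $G_\Sigma$ is a signed sum of the complete $t$-graphs on the sets $A_0\cup\bigcup_{x\in\Sigma'}A_x$, for $\Sigma'\subseteq\Sigma$. By (1), these sets have admissible sizes. Hence $G_\Sigma$ is $K$-divisible.

Suppose first that $j\ge2$. Extend a basis contained in $\Sigma$ to an arc $\Gamma\subset U$ of size $k^++t\le q+1$. Let $Z$ consist of one point of each colour in $\Gamma$. Call a set $S\subseteq X_U$ *safe* if
$$|S|-|\pi(S)\cap\Gamma|\le t-j.$$
Subsets of safe sets are safe, safe $t$-sets belong to $G_U$, and the edges of $G_\Sigma$ are safe. It therefore suffices to prove the following.

**Claim.** *Every $K$-divisible $J$ supported on safe $t$-sets is an integer combination of cliques on safe sets with sizes in $K$.*

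The *core* of a $t$-set $e$ is obtained by removing from $e$ the points of $Z$ whose colour occurs only once in $e$. Let $R$ be a largest core of an edge in the support of $J$. Put $i=|R|$ and
$$Z_R=\{z\in Z:\pi(z)\notin\pi(R)\}.$$
Then $|Z_R|\ge k^++t-i$.

Each point of $R\cap Z$ shares its colour with a point of $R\setminus Z$. So any $t$-set containing $R$ has a core containing $R$. By maximality, every edge of the support that contains $R$ has core $R$, and so has the form $R\cup f$ with $f\subseteq Z_R$.

The $(t-i)$-graph $f\mapsto J(R\cup f)$ on $Z_R$ is therefore $\{l-i:l\in K\}$-divisible. By Lemma 6, it is an integer combination of cliques on sets $B\subseteq Z_R$ with $|B|+i\in K$. Each $R\cup B$ is safe, because the points of $B$ add distinct new colours from $\Gamma$.

Subtract the corresponding combination of the cliques on $R\cup B$ from $J$. This preserves divisibility and clears all edges containing $R$. Every other affected edge has a core properly contained in $R$. Repeating this step reduces $J$ to zero, which proves the claim.

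For $j=1$, let $Z$ be any $k^++t$ points of $X_U\setminus A_0$. Call $S$ safe if $|S\cap A_0|\le t-1$, let the core of $e$ be $e\setminus Z$, and put $Z_R=Z$. The same proof applies, and it needs no condition on $q$.

### 3.4 Case 2 with $j=2$

Here $G_U$ is a complete $(q+1)$-partite graph. Its parts are the sets $X_{U'}\setminus A_0$ for the one-dimensional subspaces $U'\subset U$. Consider the last coordinate that does not vanish identically on $U$. It vanishes on exactly one $U'$. So $q$ of the parts have a common size $a$, and the remaining, *special*, part has some size $b$. Both $a$ and $b$ are multiples of $M$ and equal $(q-1)N+O(1)$.

Recolour the points by their parts, and let $\mathcal C$ consist of all $k$-sets of colours. Condition (F) holds by symmetry. Condition (Z) is trivial for $|S|\ge2$.

For $|S|=1$, note that $1\le k-1<q$. So the indicator vectors of the $(k-1)$-subsets of a $q$-set generate all integer vectors whose sum is divisible by $k-1$. Since $k-1$ divides $M$, this gives (Z).

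For $S=\emptyset$, let $e_1$ and $e_2$ be the indicator vectors of the colour pairs that avoid and that contain the special colour, respectively. The sum of $h_\kappa$ over the $\kappa$ avoiding the special colour is $\binom{q-2}{k-2}e_1$. The sum over all $\kappa$ is $\binom{q-1}{k-2}(e_1+e_2)$. So the lattice generated by the $h_\kappa$ contains $Me_1$ and $Me_2$, and hence contains $G_U(\emptyset)=a^2e_1+ab\,e_2$.

Lemma 7 now applies to every $G_U$. This proves Theorem 1, except for the exact value of the dimension.

## 4. The exact dimension

Any $n-1$ points lie in a proper flat $X_U$. We choose the decompositions so that some $n$ points generate $X$.

A *chain* consists of distinct points $x_1,x_2,\dots$ and $k$-sets
$$B_i\supseteq\{x_i,\dots,x_{i+t-1},x_{i+t+1}\},$$
where the remaining points of each $B_i$ are used nowhere else in the chain. Two of these sets share at most $t-1$ points, and each point lies in at most $t+1$ of them. If the $B_i$ are blocks, then $\langle x_1,\dots,x_{t+1}\rangle$ contains the whole chain.

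**(a) One-dimensional subspaces.** Let $\dim U=1$, and take any $t+1$ points of $X_U\setminus A_0$. In Lemma 7, prescribe a chain in $X_U\setminus A_0$ that starts with these points and covers all but $O(1)$ points of that set. Since $q\ge3$, it covers a proportion at least $2/3-o(1)$ of $X_U$. By Lemma 5, the given $t+1$ points then generate $X_U$.

**(b) A starting chain.** Choose $x_1,\dots,x_{t+1}$ with independent colours. Suppose $x_i,\dots,x_{i+t}$ have independent colours, and let $U_i$ be the span of the first $t$ of these colours. Extend this basis of $U_i$ to an arc of size $k$. Choose unused points of the new colours to complete $B_i$, and call one of them $x_{i+t+1}$. Then $B_i$ is a clique of $G_{U_i}$, and $x_{i+1},\dots,x_{i+t+1}$ have independent colours.

All the colours used are nonzero and lie in one $(t+1)$-dimensional space. So after $tq^{t+1}$ steps, the chain contains $t+1$ points of one nonzero colour. Prescribe these blocks, and fix the decompositions of all $G_U$ with $\dim U\ne1$.

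**(c) Generating everything.** Add $n-t-1$ points to $x_1,\dots,x_{t+1}$ so that the colours of the resulting $n$-set span $\mathbb F_q^n$. Starting with this set as $Y$, repeat the following operations for as long as they change anything.

- Add to $Y$ any already chosen block that has $t$ points in $Y$.
- If $\dim U=1$, the graph $G_U$ is not yet decomposed, and $Y$ contains $t+1$ points of $X_U\setminus A_0$, then decompose $G_U$ as in (a) and add $X_U$ to $Y$.

In the finished design, $Y$ lies in the flat generated by our $n$ points. It remains to show that the final $Y$ is $X$. Let $T$ be the set of vectors $a$ with $X_{\mathbb F_qa}\subseteq Y$. By (b), $T$ contains a nonzero vector.

First, $T$ is a subspace. Let $a,b\in T$ be independent, with span $U$, and let $c\in U$ be a multiple of neither. Take $t-1$ points of colour $a$, one each of colours $b$ and $c$, and $k-t-1$ points whose colours lie in further distinct directions of $U$. This is possible because $k-t+2\le q+1$, and it gives a clique of $G_U$.

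By Lemma 7, $\Omega(N^t)$ blocks have the type of this clique, and all of them lie in $Y$. Each point lies in $O(N^{t-1})$ blocks of $G_U$. So $Y$ contains $\Omega(N)$ points of $X_{\mathbb F_qc}\setminus A_0$, and $c\in T$.

Now suppose that some $y\in Y$ has colour $b\notin T$. Take $0\ne a\in T$, and let $U$ be the span of $a$ and $b$. Consider the blocks through $y$, a fixed $(t-2)$-subset of $A_a$, and one further point of $A_a$. They come from $G_U$ and lie in $Y$. As in Lemma 5, they contain at least $N-t+2$ distinct points of $X_U\setminus X_{\mathbb F_qa}$. Hence $T$ contains a vector of $U\setminus\mathbb F_qa$, and so contains $b$, a contradiction.

Thus $T=\mathbb F_q^n$ and $Y=X$. This completes the proof of Theorem 1. ∎

## 5. The upper bound

In this section $X$ is a PBD whose blocks have size at least $k$, where $k$ exceeds a large absolute constant. Put $m=k-1$. Unsubscripted $O$-constants are absolute. We call the members of $X$ *elements*, reserving the word "point" for quotient geometries. By Lemma 5,
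$$|Y'|>m|Y|\quad\text{for nonempty flats }Y\subsetneq Y'.\tag{2}$$

### 5.1 The geometry over a tame flat

Let $F$ be a nonempty flat, and put $s=|F|$. The *rank* $\rho(Y)$ of a flat $Y\supseteq F$ is the least size of a set $Z$ with $Y=\langle F\cup Z\rangle$. By (2), $|Y|\ge m^{\rho(Y)}s$. Call $F$ *tame* if $\rho(X)>20$ and
$$|Y|\le(k+4)^{\rho(Y)}s\quad\text{for all flats }Y\supseteq F.$$

Let $F$ be tame. We have $(k+4)^j<m^{j+1}$ for $j\le20$. So if $\rho(Y)=j\le20$, every proper subflat of $Y$ containing $F$ has fewer than $m^js$ elements, and thus has rank less than $j$. Consequently, adding a new element to a flat of rank less than $20$ raises the rank by exactly one, and there is no flat in between.

The flats containing $F$ of rank less than $20$, together with $X$, are therefore the flats of a matroid. All joins $\vee$ below have rank less than $20$.

Flats $A',B\supseteq A$ are *skew over $A$* if $\rho(A'\vee B)-\rho(A')=\rho(B)-\rho(A)$. In that case, joining with $A'$ is injective on the flats between $A$ and $B$ and preserves their relative ranks.

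The *points*, *lines* and *planes over $A$* are the flats containing $A$ of ranks $\rho(A)+1$, $\rho(A)+2$ and $\rho(A)+3$. The sets $P\setminus A$, for points $P$ over $A$, partition $X\setminus A$. The *degree* of a point $P$ in a plane $\Pi$ is the number of lines of $\Pi$ through $P$. Equivalently, it is the number of points of $\Pi$ viewed as a line over $P$.

We need three facts.

**(G1)** *A flat containing $A$ of rank $\rho(A)+j<20$, where $j\ge1$, contains $k^{j-1}(1+O(1/k))$ points over $A$.*

This follows from the upper and lower bounds on the sizes of flats.

**(G2)** *Every line over $A$ has at least $k$ points. If it has exactly $k$, then $|P\setminus A|$ is the same for all its points $P$.*

Indeed, a block joining elements of two different classes $P\setminus A$ misses $A$ and meets each class at most once. If the line has exactly $k$ classes, every such block in it meets all of them. The blocks through an element of one class then give a bijection between any two other classes.

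**(G3)** *If $P$ has degree $k$ in a plane, then the lines through $P$ have a common size, which is also the degree of every other point. A plane with two points of degree $k$ is a projective plane of order $m$.*

Indeed, by (G2), every line missing $P$ has exactly $k$ points and meets every line through $P$. The first statement follows by projecting from points other than $P$. If a second point has degree $k$, then all line sizes and all degrees equal $k$.

The next lemma, in the spirit of Bruck's argument on subplanes [7], shows that any two planes have almost the same degrees.

**Lemma 9.** *Let $\Pi,\Pi'$ be planes over $A$, where $\rho(A)\le10$. After $O(k)$ points are deleted from each, there is a bijection between their remaining points that preserves the original degrees.*

*Proof.* Put $Y=\Pi\vee\Pi'$. Start with $A'=A$, and repeatedly enlarge $A'$ by an element of $Y$ outside both $A'\vee\Pi$ and $A'\vee\Pi'$. These two flats always have equal rank, and by (2) two proper subflats cannot cover $Y$. We end with $A'$ skew to both planes over $A$, and with $Y$ a plane over $A'$.

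Joining with $A'$ embeds the points of $\Pi$ in those of $Y$, preserving collinearity and noncollinearity. By (G1), the image omits $O(k)$ points. A line of $Y$ that meets the image exactly once contains at least $k-1$ omitted points. Any $w$ such lines contain at least $w(k-1)-\binom w2$ omitted points. Since $k$ is large, there are only $O(1)$ such lines.

Hence all but $O(1)$ points of $\Pi$ have the same degree in $\Pi$ as their images have in $Y$. The same holds for $\Pi'$, and the two images share all but $O(k)$ points. ∎

**Lemma 10.** *Let $F$ be tame, and suppose some plane over $F$ is projective of order $m$. Then $m$ is a prime power, and*
$$v=s+a\,\frac{m^n-1}{m-1}$$
*for some positive integers $n$ and $a\le(k+3)s$.*

*Proof.* By Lemma 9 and (G3), every plane over $F$ is projective of order $m$. So the points and lines over $F$ form a projective space, of dimension at least three. By the Veblen–Young theorem [10] it is $PG(n-1,m)$ for some $n$, and $m$ is a prime power. By (G2), all classes $P\setminus F$ have the same size $a$. Tameness gives $a\le(k+3)s$. ∎

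### 5.2 A quotient with only long lines

**Lemma 11.** *Let $F$ be tame, and suppose that $|Y|\le k^{\rho(Y)}s$ for all flats $Y\supseteq F$. If no plane over $F$ is projective of order $m$, then there is a point $P$ over $F$ such that every line over $P$ has at least $k+1$ points.*

*Proof.* **Step 1: if $\rho(A)\le2$, every line over $A$ has at most $k+1$ points.**

Suppose that a line $\Lambda$ over $A$ has at least $k+2$ points. Choose $Y\supseteq A$ of rank $\rho(A)+8$, skew to $\Lambda$ over $A$. For any flat $A'$ between $A$ and $Y$, the line $\Lambda\vee A'$ over $A'$ has at least $k+2$ points. In a plane containing this line, all points off the line have degree at least $k+2$. Lemma 9 therefore gives:

> $(*)$ In every plane over such an $A'$, all but $O(k)$ points have degree at least $k+2$.

Choose a maximal chain of flats $A=A_0\subset\dots\subset A_8=Y$ uniformly at random. Let $N_i$ be the number of points over $A_i$ in $Y$, so that $N_7=1$. For $0\le i\le6$, exactly $N_{i+1}$ lines over $A_i$ in $Y$ pass through the point $A_{i+1}$. Let $\theta_i$ be the proportion of these lines that have at most $k+1$ points. By (G2),
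$$N_i\ge(k+1-2\theta_i)N_{i+1}.$$

Let $1\le i\le6$. The size of the line $A_{i+2}$ over $A_i$ is the degree of $A_i$ in the plane $A_{i+2}$ over $A_{i-1}$. Given the rest of the chain, $(A_i,A_{i+1})$ is a uniformly random incident point–line pair of that plane. By $(*)$ and (G1), this degree is at most $k+1$ with probability $O(1/k)$.

Also, given $A_0,\dots,A_{i+1}$, the distribution of $A_{i+2}$ is within a constant factor of uniform, by (G1). Thus $\mathbb E\,\theta_i=O(1/k)$, and some chain has $\theta_1+\dots+\theta_6=O(1/k)$. It follows that
$$N_0\ge(k-1)\big(k+1-O(1/k)\big)^6.$$

Put $r=\rho(A)\le2$. By (2), each point over $A$ contains more than $(k-2)(k-1)^rs$ elements outside $A$. Therefore
$$\frac{|Y|}{k^{r+8}s}\ge\frac{(k-2)(k-1)^{r+1}\big(k+1-O(1/k)\big)^6}{k^{r+8}}=1+\frac{3-r}{k}+O(k^{-2})>1.$$
This contradicts the hypothesis and completes Step 1.

In any plane over $F$, or over a point over $F$, all line sizes and degrees are now $k$ or $k+1$. Call a line *long* if it has $k+1$ points. In such a plane, **a long line meets every other line**, since otherwise some point would have degree at least $k+2$. By (G3) and the hypothesis, each plane over $F$ has at most one point of degree $k$.

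**Step 2: choosing $P$.** From now on, points, lines and planes are over $F$ unless stated otherwise. Let $P$ be a point lying on the largest number of lines. We must show that $P$ has degree $k+1$ in every plane containing it.

Suppose that $P$ has degree $k$ in a plane $\Pi$. Let $Q$ be another point of $\Pi$, and put $\ell=P\vee Q$. Then $Q$ has degree $k+1$ in $\Pi$, and $\ell$ is long by (G3).

Each line other than $\ell$ through $P$ or $Q$ lies in exactly one plane containing $\ell$. By the choice of $P$, there is therefore a plane $\Pi'\supset\ell$ in which $Q$ has degree $k$ and $P$ has degree $k+1$. We work in the rank-four flat $W=\Pi\vee\Pi'$.

Let $z$ be any point of $W$ outside $\Pi\cup\Pi'$; such points exist by (2). Over $P$, the flat $W$ is a plane, $\Pi'$ is a long line, and $\Pi$ is a line with $k$ points. The point $z\vee P$ of this plane has degree $k+1$, so it lies on a line missing $\Pi$. Thus $z$ lies in a plane $\Sigma_z\subset W$ with $\Sigma_z\cap\Pi=P$. Symmetrically, $z$ lies in a plane $\Sigma'_z\subset W$ with $\Sigma'_z\cap\Pi'=Q$.

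Fix one plane $\Sigma\subset W$ with $\Sigma\cap\Pi=P$. It has at least two points outside $\Pi\cup\Pi'$, so one of them, say $z$, has degree $k+1$ in $\Sigma$. Over $z$, the line $\Sigma$ is long and so meets $\Sigma'_z$. Since $P\not\subseteq\Sigma'_z$ and $Q\not\subseteq\Sigma$, the intersection $\lambda=\Sigma\cap\Sigma'_z$ is a line with no point in $\Pi$ or in $\Pi'$.

Take a third point $y$ of $\ell$. It has degree $k+1$ in both $\Pi$ and $\Pi'$, so both are long lines over $y$. Hence the plane $\lambda\vee y$ meets each of $\Pi$ and $\Pi'$ in a line through $y$. Both these lines miss $\lambda$.

If they are distinct, then $y$ has degree at least $k+2$ in $\lambda\vee y$. If they coincide, they equal $\ell$, which is then a long line missing the coplanar line $\lambda$. Both cases are impossible. ∎

### 5.3 Proof of Theorem 3

Suppose that the dimension exceeds $\log_kv+20$. Then every generating set has more than $\log_kv+21$ elements.

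Choose a nonempty set $Z_1$ maximizing $|\langle Z\rangle|/(k+4)^{|Z|}$. Among the supersets of $Z_1$, choose $Z_2$ maximizing $|\langle Z\rangle|/k^{|Z|}$. Put $F_i=\langle Z_i\rangle$ and $s_i=|F_i|$. Comparing $Z_1$ with a singleton, and $Z_2$ with $Z_1$, gives
$$|Z_1|\le1+\log_{k+4}s_1,\qquad |Z_2|\le1+\log_ks_2.$$
In particular, $X$ has rank greater than $20$ over each $F_i$. By maximality, both flats are tame, and $F_2$ satisfies the size hypothesis of Lemma 11.

Suppose that no plane over $F_2$ is projective of order $m$, and take $P$ from Lemma 11. The points and lines over $P$ form a PBD with at most $v/s_2$ points and all blocks of size at least $k+1$. By Lemma 5, it is generated by at most $1+\log_k(v/s_2)$ points. Representatives of these points, together with $Z_2$ and an element of $P\setminus F_2$, generate $X$. This generating set has at most $\log_kv+3$ elements, a contradiction.

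So some plane $\Pi_2=\langle F_2,x,y,z\rangle$ over $F_2$ is projective of order $m$. The flat $\Pi_1=\langle F_1,x,y,z\rangle$ has rank three over $F_1$, since elements generating it over $F_1$ also generate $\Pi_2$ over $F_2$.

The $k$ lines of $\Pi_2$ through $\langle F_2,x\rangle$ meet $\Pi_1$ in proper subflats that contain $\langle F_1,x\rangle$ and cover $\Pi_1$. So $\langle F_1,x\rangle$ has degree at most $k$ in $\Pi_1$, and hence exactly $k$ by (G2). The same holds for $\langle F_1,y\rangle$. By (G3), $\Pi_1$ is projective of order $m$.

Lemma 10, applied to $F_1$, now shows that $m$ is a prime power and
$$v=s_1+a\,\frac{m^n-1}{m-1},\qquad 1\le a\le(k+3)s_1.\tag{3}$$

Finally, by (2), $X$ is generated by at most $|Z_1|+\log_m(v/s_1)$ elements. Hence $\log_kv<\log_{k+4}s_1+\log_m(v/s_1)$, that is,
$$\frac{\ln s_1}{\ln v}<\frac{1/\ln(k-1)-1/\ln k}{1/\ln(k-1)-1/\ln(k+4)}.$$
The right side tends to $1/5$ as $k\to\infty$. So $s_1\le v^{2/9}$ for large $k$.

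Let $E_k$ be the set of integers $v$ of the form (3) with $s_1\le v^{2/9}$. Counting the triples $(s_1,a,n)$ gives
$$|E_k\cap[1,x]|=O_k(x^{4/9}\log x)=O_k(\sqrt x).\qquad∎$$

Corollary 4 follows from Theorem 3 and Corollary 2 with $q=k$.

## References

1. N. M. A. Benson and P. J. Dukes, *Pairwise balanced designs covered by bounded flats*, arXiv:1410.7437.
2. P. J. Dukes and A. C. H. Ling, *Pairwise balanced designs with prescribed minimum dimension*, arXiv:1401.1471.
3. J. E. Graver and W. B. Jurkat, *The module structure of integral designs*, J. Combin. Theory Ser. A 15 (1973), 75–90.
4. P. Keevash, *The existence of designs*, arXiv:1401.3665.
5. P. Keevash, *The existence of designs II*, arXiv:1802.05900.
6. P. Keevash, *Coloured and directed designs*, in *Building Bridges II*, Springer, 2019; arXiv:1807.05770.
7. R. H. Bruck, *Difference sets in a finite group*, Trans. Amer. Math. Soc. 78 (1955), 464–481.
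8. Z. L. Nagy and L. Szemerédi, *Steiner triple systems and spreading sets in projective spaces*, arXiv:2103.00922.
9. L. Teirlinck, *On Steiner spaces*, J. Combin. Theory Ser. A 26 (1979), 103–114.
10. O. Veblen and J. W. Young, *Projective Geometry*, Vol. I, Ginn, 1910.
11. R. M. Wilson, *The necessary conditions for $t$-designs are sufficient for something*, Utilitas Math. 4 (1973), 207–215.
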